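\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\bfi#1{\textbf{#1}}
\def\sca#1{\textsc{#1}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf A stable multi-phase, multi-component}\\[3mm]
{\LARGE\bf critical equation of state}
\end{center}

\hfill Claude. Autonomous unpublished manuscript

\bigskip\noindent
{\bf Abstract.}
Four requirements are natural for an equation of state meant to describe
a fluid mixture at all densities and compositions:\\
(i) Coexisting phases obey the phase rule.\\
(ii) The dilute gas has a multi-component virial expansion.\\
(iii) Critical points exhibit Ising scaling.\\
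(iv) The pressure is a convex function of temperature and chemical
potentials.

Neumaier proposed a family of equations of state for (i)--(iii). It
leaves the stability condition (iv) open, and we show that it cannot
describe a critical end point of fluid phases. Our main result is that
any classical equation of state can be changed, in an arbitrarily small
neighborhood of its ordinary critical points, into one satisfying
(i)--(iv). Only degenerate states, such as tricritical points, are exempt
from (i) and (iii). Virial coefficients, critical points and critical end
points are preserved, and three-phase equilibria are included. Critical
amplitudes, pressure mixing and corrections to scaling can be prescribed
freely. For a compact critical set, exact scaling up to a distance
$\delta$ from it changes the densities by $O(\delta^\beta)$, where $\beta$
is the order parameter exponent; this order is optimal. A variant is real
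analytic in all one-phase regions.

\tableofcontents

\section{Stable activity equations of state}\label{s.stable}

Consider a mixture of $C$ \bfi{components} at temperature $T$, pressure
$P$ and chemical potentials $\mu_i$. Following \sca{Neumaier}
\cite{Neu13}, we describe it by an \bfi{activity equation of state}
(\bfi{EOS}), which gives the \bfi{reduced pressure}
\[
\pi:=\frac{PT_0}{P_0T}
\]
in terms of temperature and activities. Here $T_0,P_0$ are reference
values. For the study of convexity, convenient variables are
\[
b:=T_0/T,\qquad w_i:=\exp(\mu_i/RT)\quad(i=1,\dots,C).
\]
A \bfi{state} is a point $x=(b,w)$ of
\[
X:=J\times[0,\infty)^C,
\]
where $J$ is an open interval of positive numbers. The faces of $X$
describe mixtures in which some components are absent, and $w=0$ is the
zero density limit. \bfi{Smooth} means infinitely differentiable up to
the boundary.

The reduced densities are $\rho_i=w_i\,\partial\pi/\partial w_i$, and the
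energy density is proportional to $-\partial\pi/\partial b$. The reduced
activities of \cite{Neu13} are $z_i=w_i\exp(-\gamma_i(T))$, with ideal gas
functions $\gamma_i$. If $\pi=\sum z_i+O(z^2)$ is a power series in $z$,
one obtains a virial expansion, whose terms up to a given order are
determined by the terms of $\pi$ up to that order
\cite[Section 3]{Neu13}.

We call an EOS \bfi{stable} if $\pi$ is continuous on $X$ and, for $w>0$,
convex as a function of $b$ and the $\nu_i:=\log w_i$. This is equivalent
to joint convexity of $P(T,\mu)$, since each of the two functions arises
from the other by a perspective transformation.

The Hessian with respect to $(b,\nu)$ degenerates at the faces of $X$. We
remove the degeneracy by dividing its $i$th row and column by
$\sqrt{w_i}$. For a smooth function $u$, with subscripts denoting
derivatives by $b$ and $w_i$, this gives the \bfi{response matrix} $Lu$
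with entries
\[
(Lu)_{00}=u_{bb},\qquad (Lu)_{0i}=\sqrt{w_i}\,u_{bi},\qquad
(Lu)_{ij}=\sqrt{w_iw_j}\,u_{ij}+\delta_{ij}u_i.
\]
The correspondingly scaled gradient is
$\nabla u:=(u_b,\sqrt{w_1}\,u_1,\dots,\sqrt{w_C}\,u_C)^T$, while $du$
denotes the ordinary differential. Both $Lu$ and $\nabla u$ are continuous
up to the boundary, and we have the chain rule
\begin{equation}\label{e.chain}
Lf(u^1,\dots,u^n)=\sum_k f_k\,Lu^k+\sum_{k,l}f_{kl}\,\nabla u^k(\nabla u^l)^T.
\end{equation}
We write $Lu\ge c$ if all eigenvalues are at least $c$. A smooth function
on an open subset of $X$ is called \bfi{regular} if $Lu$ is positive
definite wherever $w\ne0$. A function has a \bfi{regular kink} at $x_0$ if
it is, near $x_0$, the maximum of two regular functions with equal values
but different $\nabla$ at $x_0$. This is the case if it is continuous,
is smooth with positive definite response matrix up to both sides of a
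hypersurface $h=0$ with $\nabla h\neq 0$, and its derivative by $h$ jumps
upward there. (Extend each side smoothly.)

We use the following form of a classical test for convexity.

\begin{lem}\label{l.convex}
Let $f$ be continuous on an open convex set. Suppose that for each point
$y_0$ there is a function $f_0$, convex near $y_0$, with $f_0(y_0)=f(y_0)$
and $f(y)\ge f_0(y)-O(|y-y_0|^3)$. Then $f$ is convex.
\end{lem}
\begin{proof}
Restrict $f$ to a segment with parameter $s$ and add $\eps s^2$. At each
interior point, all sufficiently small symmetric second differences of the
resulting function are positive. After subtracting the chord, it therefore
has no interior maximum, so it lies below the chord. Now let $\eps\to0$.
\end{proof}

Our goal, reached in Section \ref{s.main}, is a class of EOSs for which
the four properties in the abstract can be proved. We start from a
classical EOS, which has properties (i), (ii) and (iv) but the wrong
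critical exponents, and exchange its critical singularity. Sections
\ref{s.classical} and \ref{s.scaling} describe the old and the new
singularity. Sections \ref{s.exchange} and \ref{s.mixing} carry out the
exchange in two steps.

\section{Classical phase equilibrium}\label{s.classical}

The model of a classical critical point is the \bfi{Landau potential}
\[
\Phi_0(t,h):=\max_M\Big(hM-\frac t2M^2-\frac14M^4\Big).
\]
It is smooth outside the \bfi{cut} $h=0\ge t$. The maximizer satisfies
$M^3+tM=h$, so that $M=O(|t|^{1/2}+|h|^{1/3})$, and $M=\pm\sqrt{-t}$ on
the two sides of the cut. Away from the origin we have $t+3M^2>0$ and,
one-sidedly on the cut,
\begin{equation}\label{e.landau}
d\Phi_0=M\,dh-\frac{M^2}2\,dt,\qquad
d^2\Phi_0=\frac{(dh-M\,dt)^2}{t+3M^2}.
\end{equation}

A function $u$ is \bfi{classically critical} at a state $x_0$ if, near
$x_0$,
\begin{equation}\label{e.cusp}
u=r_0+\Phi_0(t_0,h_0)
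\end{equation}
with smooth functions $r_0,t_0,h_0$ that have the following properties at
$x_0$: $t_0=h_0=0$, the vectors $\nabla t_0,\nabla h_0$ are linearly
independent, and $Lr_0$ is positive definite on the orthogonal complement
of $\nabla h_0$. We can then complete $(t_0,h_0)$ to local coordinates
$(t_0,h_0,q)$, where $q$ consists of $C-1$ of the variables $b,w_i$ and
includes all $w_i$ that vanish at $x_0$. Thus the boundary of $X$
restricts only $q$.

A stable EOS $\pi$ is called \bfi{classical}, with \bfi{critical set} $K$
and \bfi{exceptional set} $Z$, if $Z$ is closed, $K$ is a closed subset of
$X\setminus Z$, neither contains a state with $w=0$, and the following two
conditions hold.

\medskip\noindent
(C1) Near each state $x_0\notin K\cup Z$, we have
$\pi=\max(\pi_1,\dots,\pi_m)$ with regular functions $\pi_s$ that are
equal at $x_0$. The vectors $\nabla\pi_s-\nabla\pi_1$ ($s=2,\dots,m$) are
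linearly independent at $x_0$.

\medskip\noindent
(C2) On an open neighborhood $U\subseteq X\setminus Z$ of $K$, we have
\[
\pi=\max(\pi_c,\pi_o),
\]
and $K$ is the set of states in $U$ where the \bfi{critical branch}
$\pi_c$ is classically critical and equal to $\pi$. Near each $x_0\in K$,
the pressure $\pi_o$ of the other phases satisfies one of two
alternatives. Either $\pi_o\le\pi_c-c$ for some $c>0$, the value $-\infty$
being allowed. Or $\pi_o=\max(\pi_2,\dots,\pi_m)$ with regular functions
equal to $\pi$ at $x_0$, and $\nabla t_0$, $\nabla h_0$,
$\nabla\pi_s-\nabla r_0$ ($s=2,\dots,m$) are linearly independent at
$x_0$. In the second case, $x_0$ is a \bfi{critical end point}.

\medskip
Condition (C1) is the \bfi{phase rule}: by the implicit function theorem,
in a face with $C'$ components the $m$-phase states form a manifold of
dimension $C'+2-m$. The functions $\pi_s$ are only local, so two phases
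that coexist at one state may be connected continuously elsewhere.

Appendix \ref{s.helmholtz} shows that a smooth Helmholtz free energy with
positive heat capacity and the natural growth at high density always
defines a classical EOS. The van der Waals mixture is an example. The set
$Z$ collects the degenerate states: critical points of higher order,
coexistence of two critical phases, and accidental failures of linear
independence.\footnote{By the usual count of equations (cf.\
\sca{Griffiths \& Wheeler} \cite{GriW}), the first needs $C\ge3$ and the
second $C\ge4$, unless the model has special symmetries or parameter
values. Our proofs make no assumption on the size of $Z$.}

We shrink $U$ so that it is covered by neighborhoods in which (C2) and
\eqref{e.cusp} apply. The local conditions $h_0=0\ge t_0$ define a
hypersurface $S\subseteq U$, the \bfi{coexistence surface} of $\pi_c$, with
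edge $\wh K$ given by $t_0=h_0=0$. These sets do not depend on the local
representation, because $S\setminus\wh K$ is the set where $\pi_c$ is not
differentiable. We have $K\subseteq\wh K$. The remaining points of $\wh K$
are metastable critical points, at which $\pi_c<\pi_o$.

\section{Scaling functions and scaling fields}\label{s.scaling}

The correct behavior near a critical point is expressed by the
\bfi{scaling EOS}
\begin{equation}\label{e.scal}
D=\Psi(\Theta,\Sigma,I_1,\dots,I_n).
\end{equation}
The dependent field $D$, the thermal field $\Theta$, the strong field
$\Sigma$ and the correction fields $I_k$ are smooth functions of
$(\pi,x)$. The dependence of $\Theta$ and $\Sigma$ on $\pi$ is the
\bfi{pressure mixing} of complete scaling (\sca{Fisher \& Orkoulas}
\cite{FisO}, \sca{Kim} et al.\ \cite{KimFO}). The $I_k$ produce the
corrections to scaling of \sca{Wegner} \cite{Weg}. We use exponents with
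\[
\tfrac32\le a<e<2,\qquad e_k<0,\qquad \beta:=e-a\in(0,\tfrac12).
\]
For the three-dimensional Ising class, $a\approx1.564$ and
$e\approx1.890$. The \bfi{scaling distance} of a point $(t,h)$ from the
origin is $\ell(t,h):=\max(|t|,|h|^{1/a})$.

A function $\Psi$ is an \bfi{admissible scaling function} if it has the
following properties.

\medskip\noindent
(A1) $\Psi$ is even in $\Sigma$, vanishes for $\Theta=\Sigma=0$, and
satisfies
\[
\Psi(\lambda\Theta,\lambda^a\Sigma,\lambda^{e_1}I_1,\dots,\lambda^{e_n}I_n)
=\lambda^e\,\Psi(\Theta,\Sigma,I)\qquad(\lambda>0).
\]
(A2) $\Psi$ is smooth near each point with $I=0$ and $(\Theta,\Sigma)$ off
the cut. Near each point with $I=0$ and $\Sigma=0>\Theta$, its restriction
to $\Sigma\ge0$ is smooth and has a positive derivative by $\Sigma$.

\medskip\noindent
(A3) The Hessian of $\Phi(\Theta,\Sigma):=\Psi(\Theta,\Sigma,0)$ is
positive definite away from the origin, one-sidedly on the cut.

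\medskip
Taking $\lambda=D^{-1/e}$ in (A1) and solving \eqref{e.scal} for
$\Sigma^2$ gives the form of the scaling EOS used in
\cite{Neu13,Neu14}. Condition (A2) permits essential singularities at
coexistence. Appendix \ref{s.linear} gives an explicit admissible function
for every choice of the exponents.

By (A1) and (A2), for bounded $I$ and small $\lambda$, the function $\Psi$
is $O(\lambda^e)$ on the set $\ell\le\lambda$ and has there a Lipschitz
constant $O(\lambda^\beta)$. The function $\Phi$ is convex on every line
missing the origin, hence by continuity on the whole plane. Its derivative
at the origin vanishes since $e>a$, so $\Phi\ge0$. A second zero would
force $\Phi=0$ on a segment, contradicting (A3). Thus $\Phi$ lies between
two positive multiples of $\ell^e$.

We need a version of $\Phi$ with bounded slope. Fix a smooth convex
\bfi{ramp function} $Q$ with
\[
Q(p)=0\ \ (p\le1),\qquad Q(p)=p-\tfrac32\ \ (p\ge2).
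\]
Then $0\le Q'\le1$, and $(p,p')\mapsto p+Q(p'-p)$ is convex and
nondecreasing in both arguments. This is a smooth maximum, a standard tool
for joining convex functions; see, e.g., \sca{Azagra} \cite{Aza}.

\begin{lem}\label{l.flat}
There is a convex function $\Phi^\flat$ on the plane, even in $h$ and with
bounded gradient, that equals $\Phi$ for $\ell\le1$. It is smooth off the
cut. Away from the origin it is smooth up to both sides of the cut, where
its derivative by $h$ jumps upward.
\end{lem}
\begin{proof}
Let $A_0$ be the maximum of $\Phi$ on $\ell\le1$, and let $g$ be the gauge
function of the compact convex set $\Phi\le A_0$. Thus $g$ is convex and
positively homogeneous of degree one, and $\Phi(y')=A_0$ for
$y'=y/g(y)$, $y\ne0$. Convexity gives $d\Phi(y')y'\ge A_0>0$. By the
implicit function theorem, $g$ has the smoothness and the jump of $\Phi$,
and its gradient $d\Phi(y')/(d\Phi(y')y')$ is bounded. Choose
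$A\ge2+\max_{g\le3}\Phi$ and put
\[
\Phi^\flat:=
\begin{cases}
\Phi+Q\big(A(g-1)-\Phi\big)&\text{if } g\le3,\\
A(g-1)-\frac32&\text{if } g\ge2.
\end{cases}
\]
The two formulas agree for $2\le g\le3$. Each is convex, and the first
equals $\Phi$ for $g\le1$. The jump of $\Phi^\flat$ is a convex combination
of the jumps of $\Phi$ and $Ag$.
\end{proof}

For $0<\delta\le1$, the \bfi{truncated scaling function}
\[
\Phi_\delta(t,h):=\delta^e\,\Phi^\flat(t/\delta,h/\delta^a)
\]
therefore satisfies
\begin{equation}\label{e.trunc}
\Phi_\delta=\Phi\ \text{ for }\ell\le\delta,\qquad
d\Phi_\delta=O(\delta^\beta)\ \text{ on the whole plane}.
\end{equation}

Now let a classical EOS be given. Scaling fields, defined near the points
$(\pi_c(x),x)$ with $x\in\wh K$, are called \bfi{compatible} with it if
the following conditions hold at these points.

\medskip\noindent
(S1) $D=\Theta=\Sigma=0$ and $\partial D/\partial\pi>0$.

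\medskip\noindent
(S2) The solution $\pi=r(x)$ of $D=0$ satisfies $dr=d\pi_c$.

\medskip\noindent
(S3) The functions $t(x):=\Theta(r(x),x)$ and $\sigma(x):=\Sigma(r(x),x)$
satisfy $dt=A\,dt_0+A'dh_0$ and $d\sigma=A''dh_0$ with $A>0$, $A''\ne0$.

\medskip
These conditions say that \eqref{e.scal} has the same critical points,
the same critical densities and the same tangent half-space to the
coexistence surface as $\pi_c$. They involve no second derivatives and no
smallness assumption.

Compatible fields always exist. Average the local fields $\pi-r_0$, $t_0$
and $h_0$ with a partition of unity, after aligning the signs of the
$h_0$.\footnote{It may be impossible to align the signs globally. We
therefore allow $\Sigma$, and the function $h$ below, to be defined only
up to a common sign. All our formulas are invariant under this change of
sign.} Compatibility is preserved if the fields are multiplied by positive
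functions, if multiples of $D$ are added to $\Theta$ and $\Sigma$, if
multiples of $\Sigma$ are added to $\Theta$, or if terms of second order
in $D,\Theta,\Sigma$ are added to any of them. The $I_k$ are arbitrary.

Two normalizations will be useful. First, by (S1),
$\pi-r=\lambda^eD$ with a smooth positive function $\lambda$. Rescaling
the other fields according to (A1), we may assume that
\[
D=\pi-r(x).
\]
Second, $\sigma$ need not vanish on $S$. But the local functions
$\sigma(t_0,h_0,q)-\sigma(t_0,0,q)$ do, and by (S3) they differ from
$\sigma$ by $O(t_0^2)$. Averaging them gives a smooth function $h$ that
vanishes on $S$ and agrees with $\sigma$ to first order on $\wh K$. After
shrinking $U$, we have
\[
S=\{h=0\ge t\},\qquad \wh K=\{t=h=0\},
\]
and $(t,h,q)$ are local coordinates. From now on, $\ell$ stands for
$\ell(t(x),h(x))$, and we may assume $\ell\le1$ on $U$.

\section{Exchange of the critical singularity}\label{s.exchange}

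In this section we replace the Landau singularity by $\Phi(t,h)$, keeping
the coexistence surface fixed.

We first split $\pi_c$ near a state $x_0\in K$ into a regular part and a
convex singular part. At $x_0$, the matrix $Lr_0$ is positive definite on
the orthogonal complement of $\nabla h_0$. Hence
$Lr_0+2N\nabla h_0\nabla h_0^T-\kappa\nabla t_0\nabla t_0^T$ is positive
definite for some large $N$ and small $\kappa>0$. Therefore
\begin{equation}\label{e.split}
\pi_c=\Big(r_0+Nh_0^2-\frac\kappa2t_0^2\Big)+F,\qquad
F:=\Phi_0(t_0,h_0)+\frac\kappa2t_0^2-Nh_0^2,
\end{equation}
where by \eqref{e.chain} the bracket is regular near $x_0$. Using
\eqref{e.landau} and $dh_0^2\le2(dh_0-M\,dt_0)^2+2M^2dt_0^2$, we find for
the Hessian of $F$ with respect to $(t_0,h_0)$
\[
d^2F\ge\Big(\frac1{t_0+3M^2}-4N\Big)(dh_0-M\,dt_0)^2
+(\kappa-4NM^2)\,dt_0^2\ge0
\]
when $(t_0,h_0)$ is small. The function $\Phi_0+\kappa t_0^2/2$ is positive
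away from the origin and homogeneous of degree $2$ when $t_0,h_0$ have the
weights $1,\frac32$. So near the origin $F$ lies between two positive
multiples of $t_0^2+|h_0|^{4/3}$. By (S3), $t_0=O(\ell)$ and
$h_0=O(|h|+t^2)=O(\ell^a)$. Since $a\ge\frac32$, we conclude that
\begin{equation}\label{e.F}
0\le F=O(\ell^2),\qquad dF=O(F^{1/4}).
\end{equation}

We cover $K$ by such neighborhoods $U_1,U_2,\dots$, called \bfi{charts}.
We choose them locally finite in $X\setminus Z$, with compact closures in
$U$ that avoid $w=0$, and afterwards replace $U$ by their union. On $U_j$
we write \eqref{e.split} as $\pi_c=r_j+F_j$, with $F_j\le A_j\ell^2$. As
$dF_j\to0$ at the center of the chart, we can take the charts so small
that for some $c_j>0$,
\begin{equation}\label{e.margin}
Lr_j\ge3c_j,\qquad
\Big\|\frac{\partial F_j}{\partial t_0}Lt_0
+\frac{\partial F_j}{\partial h_0}Lh_0\Big\|\le c_j
\qquad\text{on }U_j.
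\end{equation}
Let $\phi_j\ge0$ be smooth with compact support in $U_j$, such that
$\sum\phi_j\le1$ everywhere and $\sum\phi_j=1$ on an open neighborhood $U'$
of $K$. For parameters $\delta_j\in(0,1]$ we put $\eta_j:=A_j\delta_j^2$ and
\begin{equation}\label{e.step1}
u_j:=\eta_j\,Q(F_j/\eta_j)-F_j+\Phi_{\delta_j}(t,h),\qquad
\pi':=\pi_c+\sum_j\phi_ju_j.
\end{equation}
The first two terms of $u_j$ remove the classical singularity, and the
third inserts the new one. On $U'$ we also define
\[
r_*:=\sum_j\phi_jr_j.
\]

\begin{prop}\label{p.exchange}
If the $\delta_j$ are sufficiently small, the following hold.\\
{\rm(a)} $\pi'$ is regular off $S$ and has regular kinks on
$S\setminus\wh K$.\\
{\rm(b)} $u_j$ vanishes on $\wh K$, and $u_j$ and $du_j$ are
$O(\delta_j^\beta)$ on $U_j$.\\
{\rm(c)} $\pi'=r_*+\Phi(t,h)$ at each $x\in U'$ with $\ell\le\delta_j$ for
all $j$ with $x\in\supp\phi_j$.\\
{\rm(d)} On $\wh K\cap U'$, the function $r_*$ agrees with $r$ to first
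order, and $Lr_*$ is positive definite.
\end{prop}
\begin{proof}
(b) The function $\eta_jQ(F_j/\eta_j)-F_j$ vanishes on $\wh K$ and has
absolute value at most $2\eta_j$. Its differential $(Q'-1)\,dF_j$ vanishes
unless $F_j\le2\eta_j$, and is then $O(\delta_j^{1/2})$ by \eqref{e.F}.
Together with \eqref{e.trunc} and $\beta<\frac12$, this gives (b).

(a) We have
\begin{equation}\label{e.local}
\pi_c+u_j=r_j+\eta_jQ(F_j/\eta_j)+\Phi_{\delta_j}(t,h).
\end{equation}
The last two terms have positive semidefinite Hessians with respect to
$(t_0,h_0)$ and $(t,h)$, respectively. By \eqref{e.chain},
\eqref{e.margin}, \eqref{e.trunc} and $0\le Q'\le1$, we obtain
\[
L(\pi_c+u_j)\ge3c_j-c_j-O(\delta_j^\beta)\ge c_j
\]
on $U_j\setminus\wh K$, one-sidedly on $S$. In the same way,
$L\pi_c\ge c_j$. The product rule gives
\[
L\pi'=\Big(1-\sum_j\phi_j\Big)L\pi_c+\sum_j\phi_j\,L(\pi_c+u_j)+\sum_jE_j,
\]
where
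\[
E_j:=u_j\,L\phi_j+\nabla\phi_j\nabla u_j^T+\nabla u_j\nabla\phi_j^T.
\]
At a state $x$, the first two terms together are at least
$c(x):=\min\{c_j\mid x\in U_j\}$. By (b), $E_j=O(\delta_j^\beta)$. Each
chart meets only finitely many others, so we can choose $\delta_j$ with
\[
\|E_j\|\le2^{-j-1}\min\{c_i\mid U_i\cap U_j\ne\emptyset\}.
\]
Then $L\pi'\ge c(x)/2$. On $S\setminus\wh K$, the derivative by $h$ of the
second term in \eqref{e.local} has a nonnegative jump, and that of the
third a positive jump. The jump for $\pi'$ is a convex combination of the
jumps for $\pi_c$ and the $\pi_c+u_j$, hence positive.

(c) For $\ell\le\delta_j$ we have $F_j\le\eta_j$, and \eqref{e.local}
reduces to $r_j+\Phi(t,h)$.

(d) By (S1) and (S2), each $r_j-r$ vanishes to first order on $\wh K$.
Since $r_*=r+\sum\phi_j(r_j-r)$ on $U'$, so does $r_*-r$, and the product
rule gives $Lr_*=\sum\phi_jLr_j$ on $\wh K\cap U'$.
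\end{proof}

\section{Pressure mixing and corrections to scaling}\label{s.mixing}

The function $\pi'$ has the correct leading singularity. We now switch on
the remaining terms of \eqref{e.scal}. Pressure mixing moves the
coexistence surface, and averaging two pressures with kinks in different
places would create a spurious third phase. We therefore interpolate the
arguments of $\Psi$ rather than its values.

Let $\psi_i\ge0$ be smooth functions with compact supports in $U'$,
locally finite in $X\setminus Z$, such that $\sum\psi_i\le1$ everywhere
and $\sum\psi_i=1$ near $K$. Let $\vartheta$ be smooth and even, with
$0\le\vartheta\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.
We define the \bfi{cutoff function}
\[
\chi:=\sum_i\psi_i\;\vartheta\Big(\frac t{\delta_i'}\Big)\,
\vartheta\Big(\frac h{(\delta_i')^a}\Big),
\]
where $0<4\delta_i'\le\delta_j$ whenever $\supp\psi_i$ meets
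$\supp\phi_j$. Then $\chi=1$ near $K$, the $i$th term is supported in
$\ell\le2\delta_i'$, and $\pi'=r_*+\Phi(t,h)$ on a neighborhood of
$\supp\chi$. On this neighborhood we put
\begin{equation}\label{e.step2}
\wt\pi_c:=r_*+\chi\,(r-r_*)+Y,
\end{equation}
where $Y=Y(x)$ solves
\begin{equation}\label{e.Y}
Y=\Psi\Big(t+\chi\,(\Theta-t),\ h+\chi\,(\Sigma-h),\ \chi I\Big)
\end{equation}
with $\Theta,\Sigma,I$ evaluated at $(r(x)+Y,x)$. Where $\chi=0$, this
gives $\wt\pi_c=\pi'$, and we extend $\wt\pi_c$ to $U$ by $\pi'$. Where
$\chi=1$, we have $Y=\wt\pi_c-r=D$, and \eqref{e.Y} is exactly the scaling
EOS \eqref{e.scal}.

\begin{prop}\label{p.mixing}
If the $\delta_i'$ are sufficiently small, \eqref{e.Y} has a unique small
solution, and the following hold.\\
{\rm(a)} $\wt\pi_c$ is continuous and equals $\pi_c$ on $\wh K$. Near $K$,
it solves \eqref{e.scal}, and $0\le\wt\pi_c-r_*=O(\ell^e)$.\\
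{\rm(b)} Outside $\wh K$, the function $\wt\pi_c$ is regular, except for
regular kinks along a hypersurface $\wt S$. This is a graph
$h=\wh h(t,q)$, $t<0$, that agrees with $S$ outside $\supp\chi$, and
$d\wh h=O(|t|^{a-1})$.\\
{\rm(c)} On $\supp\chi$, the function $\wt\pi_c-\pi'$ and its differential
are $O(\ell^\beta)$.\\
The constants are locally uniform and independent of the $\delta_j$ and
$\delta_i'$.
\end{prop}
\begin{proof}
We work near a compact subset of $\wh K\cap U'$ and show that all claims
hold for $\ell\le\ell_0$, with $\ell_0>0$ independent of the $\delta_j$
and $\delta_i'$. It then suffices to take $2\delta_i'$ smaller than the
$\ell_0$ belonging to $\supp\psi_i$.

{\it Existence.}
For small $|Y|$ and $\ell$, the first two arguments of $\Psi$ in
\eqref{e.Y} are small. Hence the right hand side has a Lipschitz constant
at most $\frac12$ with respect to $Y$. At $Y=0$ it is $O(\ell^e)$, because
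$\sigma-h=O(\ell^2)$. The contraction principle gives a unique small
solution. It is continuous and satisfies $Y=O(\ell^e)$.

{\it Rescaling.}
For small $\lambda>0$, substitute
\[
t=\lambda t',\qquad h=\lambda^ah',\qquad Y=\lambda^eY',
\]
leave $q$ unchanged, and consider $\frac12\le\ell(t',h')\le2$. There $Y'$
is bounded. All derivatives of $\chi$ with respect to $(t',h',q)$ are
bounded independently of $\lambda$ and the $\delta_i'$. Indeed, the $i$th
term vanishes unless $\lambda\le4\delta_i'$, and differentiating its
factors $\vartheta$ only produces powers of $\lambda/\delta_i'$.

The differences $\Theta-t$ and $\Sigma-\sigma$ are $Y$ times smooth
functions. The differences $\sigma-h$ and $r-r_*$ are combinations of
$t^2,th,h^2$ with smooth coefficients. Consequently
\[
\frac{\chi(\Theta-t)}\lambda=O(\lambda^{e-1}),\qquad
\frac{\chi(\Sigma-h)}{\lambda^a}=O(\lambda^{\beta}),\qquad
\frac{\chi I_k}{\lambda^{e_k}}=O(\lambda^{-e_k}),\qquad
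\frac{\chi(r-r_*)}{\lambda^e}=O(\lambda^{2-e}),
\]
and the same bounds hold for their derivatives of any fixed order with
respect to $(t',h',q,Y')$. Put
$\omega:=\min(\beta,2-e,-e_1,\dots,-e_n)>0$. By (A1), equation \eqref{e.Y}
becomes
\begin{equation}\label{e.resc}
Y'=\Psi\big(t'+O(\lambda^\omega),\ h'+O(\lambda^\omega),\
O(\lambda^\omega)\big),
\end{equation}
with smooth error terms that are small together with their derivatives.

{\it Smoothness and kinks.}
Outside a fixed small neighborhood of the cut, the implicit function
theorem shows that $Y'$ is smooth and $Y'=\Phi(t',h')+O(\lambda^\omega)$
in the $C^2$ norm with respect to $(t',h',q)$.

Near the cut, (A2) gives $\Psi=\max(\Psi_+,\Psi_-)$. Here $\Psi_+$ is a
smooth extension from $\Sigma\ge0$, and $\Psi_-$ is its mirror image. Let
$\Phi_\pm$ be their values at $I=0$. With $\Psi_\pm$ in place of $\Psi$,
equation \eqref{e.resc} has smooth solutions
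$Y'_\pm=\Phi_\pm+O(\lambda^\omega)$ in $C^2$. In both equations, the left
side minus the right side is strictly increasing in $Y'$. Therefore
$Y'=\max(Y'_+,Y'_-)$. The derivative of $Y'_+-Y'_-$ by $h'$ has a positive
lower bound, so its zero set is a smooth graph on which
$h'=O(\lambda^\omega)$, in the $C^1$ norm with respect to $(t',q)$.
Undoing the scaling gives $\wt S$ and the bound on $d\wh h$.

{\it Regularity.}
We have shown that each smooth piece of $v:=\wt\pi_c-r_*$ has the form
\begin{equation}\label{e.v}
v=\lambda^e\big(\Phi(t',h')+O(\lambda^\omega)\big)\quad\text{in }C^2,
\end{equation}
with $\Phi_\pm$ in place of $\Phi$ near the cut. In particular $v>0$ for
small $\lambda$, which completes (a). The first derivatives of $v$ and of
$\Phi(t,h)$ with respect to $(t,h,q)$ are $O(\lambda^\beta)$, which gives
(c). By (A3), the Hessian of $v$ in these coordinates satisfies
\[
d^2v\ge\lambda^e\Big(\big(c-O(\lambda^\omega)\big)(dt'^2+dh'^2)
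-O(\lambda^\omega)|dq|^2\Big)\ge-O(\lambda^e)|dq|^2
\]
for some $c>0$ and small $\lambda$. Now \eqref{e.chain} gives
$L\wt\pi_c\ge Lr_*-O(\lambda^\beta)$. By Proposition
\ref{p.exchange}(d), this is positive definite for small $\lambda$.
Outside $\supp\chi$, claim (b) follows from Proposition
\ref{p.exchange}(a).
\end{proof}

\section{A stable multiphase critical equation of state}\label{s.main}

Nonclassical models of mixtures in field variables go back to
\sca{Leung \& Griffiths} \cite{LeuG}. The idea of correcting a given
classical EOS near its critical points is also old. \sca{Chapela \&
Rowlinson} \cite{ChaR} used a switching function, \sca{Fox} \cite{Fox} a
nonanalytic change of variables, and \sca{Kiselev \& Friend} \cite{KisF} a
parametric crossover for mixtures. \sca{Rainwater} \cite{Rai} considered
three coexisting fluid phases. The asymptotic consequences of complete
scaling for many components were worked out by \sca{de Castro \& Sollich}
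\cite{CasS}. The work closest to ours is that of \sca{Neumaier}
\cite{Neu13,Neu14}, from which we take the requirements (i)--(iii) and the
formulation through activities and scaling fields.

The available constructions leave the following gaps:

\noindent$\bullet$
The conditions imposed in \cite{Neu13} concern the form of the EOS near
critical points and near zero density. They do not imply convexity.

\noindent$\bullet$
In \cite{Neu13}, all fluid phases share one set of scaling fields. By
Proposition \ref{p.nogo} below, this excludes critical end points of fluid
phases.

\noindent$\bullet$
Derivatives of a switching function can destroy convexity, so stability
usually has to be tested numerically; see the discussion in \sca{Yang} et
al.\ \cite{Yan}.

\noindent$\bullet$
Recent methods that guarantee convexity lack Ising scaling. The merged EOS
of \cite{Yan} has mean field exponents. The multi-component approximation
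of \sca{Liu} et al.\ \cite{Liu} is a maximum of finitely many analytic
convex functions.

We know of no earlier EOS for mixtures for which (i)--(iv) have been
proved together. The construction of the last two sections achieves this.

\begin{thm}\label{t.main}
Let $\pi$ be a classical EOS with critical set $K$ and exceptional set
$Z$. Let an admissible scaling function and compatible scaling fields be
given. Let $V\subseteq X\setminus Z$ be a neighborhood of $K$, and $\eps$
a positive continuous function on $X\setminus Z$. For sufficiently small
charts and parameters $\delta_j,\delta_i'$, the EOS
\begin{equation}\label{e.final}
\wt\pi:=\max(\wt\pi_c,\pi_o)\ \text{ on }U,\qquad
\wt\pi:=\pi\ \text{ elsewhere},
\end{equation}
equals $\pi$ outside $V$ and has the following properties.

\noindent{\rm(i)} The phase rule {\rm(C1)} holds at every state outside
$K\cup Z$.

\noindent{\rm(ii)} $\wt\pi=\pi$ near $w=0$. In particular, all virial
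coefficients are preserved.

\noindent{\rm(iii)} Near $K$, the branch $\wt\pi_c$ solves the scaling EOS
\eqref{e.scal} exactly. On $K$, pressure and densities are unchanged, and
so are the critical end points.

\noindent{\rm(iv)} $\wt\pi$ is stable on the whole state space.

\noindent{\rm(v)} $|\wt\pi_c-\pi_c|+|d\wt\pi_c-d\pi_c|\le\eps$ wherever
both branches are differentiable.

If $K$ is compact and not empty, then for all small $\delta$ the
parameters can be chosen such that \eqref{e.scal} holds at all states with
$\ell\le\delta$ in a fixed neighborhood of $K$, while the left side of
{\rm(v)} is $O(\delta^\beta)$. No continuous solution of \eqref{e.scal} on
this set that equals $\pi_c$ on $\wh K$ achieves $o(\delta^\beta)$.
\end{thm}
\begin{proof}
We take the charts inside $V$. The correction $\wt\pi_c-\pi_c$ is
supported in the union of the sets $\supp\phi_j$, which lies in $U$ and is
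closed in $X\setminus Z$. If $Z$ is not empty, we decrease $\eps$ so that
$\eps\le\dist(\cdot,Z)^3$.

Property (v) follows from Propositions \ref{p.exchange}(b) and
\ref{p.mixing}(c), since by local finiteness each parameter is subject to
only finitely many upper bounds. It implies $|\wt\pi-\pi|\le\eps$, so
$\wt\pi$ is continuous, also on $Z$. Property (ii) holds because the
support of the correction stays away from $w=0$. Property (iii) follows
from Proposition \ref{p.mixing}(a): as $\ell^e=o(|t|+|h|)$, we have
$d\wt\pi_c=dr_*=d\pi_c$ on $K$.

To prove (i), it suffices to consider a state $x\notin K$ in a chart with
center $x_0\in K$. If $x\in\wh K$, then $\wt\pi_c=\pi_c<\pi_o$ at $x$, so
$\wt\pi=\pi_o=\pi$ near $x$. Let $x\notin\wh K$. In the first alternative
of (C2), we have $\wt\pi=\wt\pi_c$ on the chart for small parameters, and
Proposition \ref{p.mixing}(b) gives (C1).

In the second alternative, $\wt\pi$ is near $x$ the maximum of
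$\pi_2,\dots,\pi_m$ and one or two regular pieces of $\wt\pi_c$. For a
small chart and small parameters, the scaled gradients of these pieces are
close to $\nabla r_0(x_0)$. If there are two pieces, the difference of
their scaled gradients is a nonzero multiple of $\nabla(h-\wh h)$. The
latter is close to $\nabla h(x_0)$, a nonzero multiple of
$\nabla h_0(x_0)$. Linear independence is an open condition, so (C2)
implies that the scaled gradients of all these functions are affinely
independent at $x$. Discarding the functions that are smaller than
$\wt\pi$ at $x$ gives (C1).

To prove (iv), we apply Lemma \ref{l.convex} in the variables $(b,\nu)$.
Near a state outside $K\cup Z$, the function $\wt\pi$ is convex by (i). At
a state in $K$ we take $f_0=r_*$. It is convex nearby by Proposition
\ref{p.exchange}(d), and $\wt\pi\ge\wt\pi_c\ge r_*$ with equality at the
state. At a state in $Z$ we take $f_0=\pi$ and use
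$|\wt\pi-\pi|\le\dist(\cdot,Z)^3$.

If $K$ is compact, finitely many charts suffice. Taking $\delta_j=4\delta$
and $\delta_i'=\delta$ gives the upper bound. For the lower bound, note
that a continuous solution of \eqref{e.scal} that equals $\pi_c$ on $\wh K$
is the small solution of \eqref{e.Y} with $\chi=1$. At $t=0$, $h=\delta^a$,
formula \eqref{e.v} shows that the derivative of $v$ by $h$ is
\[
\delta^\beta\Big(\frac ea\,\Phi(0,1)+o(1)\Big),\qquad \Phi(0,1)>0.
\]
On the other hand, \eqref{e.F} gives
$d(\pi_c-r_*)=dF_j+d(r_j-r_*)=O(\delta^{1/2})$ there. Since
$\beta<\frac12$, the difference has the exact order $\delta^\beta$.
\end{proof}

The cutoff functions make $\wt\pi$ smooth but not analytic in the
one-phase region. Analyticity can be restored without moving any phase
boundary. Let $\Omega$ be the set of states outside $K\cup Z$ at which
$\wt\pi$ has only one phase.

\begin{cor}\label{c.analytic}
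Suppose that $\pi$ is real analytic near $w=0$ and satisfies
$L\pi\ge c|w|$ there, with $c>0$ locally uniform in $b$.\footnote{For a
Helmholtz model, this holds if the ideal gas heat capacities at constant
volume are positive; see \eqref{e.hess}.} For each $N\ge1$ there is a
smooth function $u=O(|w|^{N+1})$ on $X$, vanishing with all its
derivatives outside $\Omega$, such that $\wt\pi+u$ is real analytic on
$\Omega$, is stable, and obeys the phase rule outside $K\cup Z$. Its
critical branch solves \eqref{e.scal} near $K$, with the fields evaluated
at $(\pi-u(x),x)$.
\end{cor}
Thus the virial coefficients are preserved up to order $N$, and the Taylor
series of the scaling fields on $K$ are unchanged.
\begin{proof}
We use the following theorem of \sca{Whitney} \cite{Whi}. If $g$ is smooth
and $\eta>0$ is continuous on an open subset of a Euclidean space, there
is a real analytic $\wt g$ such that at each point $x$, all derivatives of
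$\wt g-g$ of order at most $1/\eta(x)$ are smaller than $\eta(x)$ in
absolute value.

Let $p_N$ be the Taylor polynomial of degree $N$ of $\pi$ with respect to
$w$ at $w=0$. It is analytic on $J\times\mathbb R^C$. By Taylor's formula
near $w=0$, division by some $w_i^{N+1}$ elsewhere, and a partition of
unity, we can write
\[
\wt\pi=p_N+\sum_{|\alpha|=N+1}w^\alpha g_\alpha
\]
with smooth functions $g_\alpha$ on $\Omega$. Extend them to an open set
that meets $X$ in $\Omega$, and apply Whitney's theorem. Put
$u:=\sum w^\alpha(\wt g_\alpha-g_\alpha)$ on $\Omega$ and $u:=0$
elsewhere. Then $\wt\pi+u$ is analytic on $\Omega$.

If $\eta\le\exp(-1/\dist(\cdot,X\setminus\Omega))$, then $u$ is smooth on
$X$ and vanishes to infinite order outside $\Omega$. Since
$Lu=O(\eta|w|^N)$, we can also make $\|Lu\|$ at most half the smallest
eigenvalue of $L\wt\pi$ on $\Omega$. So $\wt\pi+u$ is regular on $\Omega$.
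At the other states, adding $u$ changes no gradient and no response
matrix. Hence (C1) persists. Stability follows from Lemma \ref{l.convex}
as before, with $r_*+u$ in place of $r_*$. The last claim is immediate.
\end{proof}

We now turn to \bfi{vapor-liquid-liquid equilibrium} (VLLE). In binary
mixtures of the types II--V of \sca{van Konynenburg \& Scott} \cite{KonS},
three fluid phases coexist along lines that terminate in critical end
points. Theorem \ref{t.main} covers this situation. Outside $V$, the
three-phase states are unchanged. Near a critical end point with $m=2$,
they are the points of $\wt S$ where $\wt\pi_c=\pi_2$. By the independence
condition in (C2), they form a manifold of codimension two that ends at
the critical end points. Where $\pi_2>\wt\pi_c$, the pressure is the
smooth function $\pi_2$, so the singularity does not extend into the third
phase.

It is essential here that \eqref{e.scal} is imposed only on the critical
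branch. In \cite{Neu13} it is imposed on all fluid phases at once, and a
strong field quadratic in $\pi$ is suggested in order to obtain VLLE. The
next result shows the limits of that approach, whatever the form of the
fields.

\begin{prop}\label{p.nogo}
Near an interior state $x_0$, let $\pi=\max(\pi_1,\dots,\pi_m)$. Suppose
that the $\pi_s$ are differentiable at $x_0$, with equal values and
affinely independent gradients there. Suppose also that $\pi$ solves
\eqref{e.scal} near $x_0$ with a single set of smooth fields.\\
{\rm(a)} If $\Theta=\Sigma=0$ and $dD\ne0$ at $(\pi(x_0),x_0)$, then
$m=1$.\\
{\rm(b)} Suppose instead that near this point $\Psi$ is the maximum of at
most two smooth functions $\Psi_\pm$, and that the differentials of
$D-\Psi_\pm(\Theta,\Sigma,I)$ do not vanish there. Then $m\le2$.
\end{prop}
\begin{proof}
By affine independence, for each $s$ there is an open cone of directions
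$y$ in which $\pi$ has the one-sided derivative $d\pi_s(y)$ at $x_0$. The
vectors $(d\pi_s(y),y)$ fill an open part of the tangent hyperplane $H_s$
of the graph of $\pi_s$. The $H_s$ are distinct.

In case (a), $\Psi=O(|x-x_0|^{e/a})=o(|x-x_0|)$ along these directions.
So the nonzero linear form $dD$ vanishes on every $H_s$, and $m=1$. In
case (b), along each such direction at least one of the two linear forms
$d(D-\Psi_\pm)$ vanishes. Hence their product vanishes on every $H_s$, so
each $H_s$ is the kernel of one of them.
\end{proof}

Thus a single scaling EOS admits no critical end point. It admits three
coexisting phases only where its defining equation is singular.

Three limitations of our construction should be kept in mind. First, on
the exceptional set $Z$ the EOS remains classical. This includes
tricritical points, which are not of Ising type, but also states with two
coexisting critical phases, where Ising behavior is expected. Second, the
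proofs guarantee stability only for sufficiently small parameters, and we
have made no fits to data. Third, between the scaling region and the
unchanged region, the response functions have the correct signs but are
not designed to follow the physical crossover.

For applications, one will therefore want to replace \eqref{e.step1} by
more realistic local corrections. The patching argument for Proposition
\ref{p.exchange}(a) allows this. It only needs that $\pi_c+u_j$ has its
kink on $S$, that $L(\pi_c+u_j)$ has a fixed positive lower bound, and that
$u_j$ and $du_j$ are small.

\appendix

\section{Helmholtz models}\label{s.helmholtz}

Let the reduced Helmholtz free energy density be
\[
f(b,\rho)=\sum_i\rho_i(\log\rho_i-1)+f_r(b,\rho),
\]
where $f_r$ is smooth for $b\in J$ and $\rho$ in a relatively open set
$\mathcal D\subseteq[0,\infty)^C$ containing $0$. We assume that
$f_r=\sum\gamma_i(T)\rho_i+O(\rho^2)$ and that $f_{bb}<0$ for $\rho\ne0$,
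which means that the heat capacity at constant volume is positive. We also
assume that $f/(1+|\rho|)\to\infty$, locally uniformly in $b$, when $\rho$
leaves the compact subsets of $\mathcal D$. We show that
\begin{equation}\label{e.leg}
\pi(x):=\max_{\rho\in\mathcal D}\Big(\sum_i\rho_i\log w_i-f(b,\rho)\Big),
\end{equation}
where $\rho_i=0$ if $w_i=0$, is a classical EOS.

{\bf Phases.}
The maximizers are the \bfi{phases} present at $x$. By the growth
condition, they stay locally in a compact set. The objective is upper
semicontinuous in $(\rho,x)$, and at a fixed maximizer it is continuous in
$x$. Hence $\pi$ is continuous, and the phases at nearby states are close
to the phases at $x$. As a maximum of functions convex in $(b,\nu)$, the
function $\pi$ is stable. Each phase satisfies
\begin{equation}\label{e.stat}
\rho_i=w_i\exp(-\partial f_r/\partial\rho_i).
\end{equation}
A phase is \bfi{nondegenerate} if the Hessian of $f$ with respect to the
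densities of the components present is positive definite. It is an
\bfi{ordinary critical phase} if this Hessian has a one-dimensional kernel
and, after maximizing over the complementary directions, the objective has
a nonzero quartic term.

{\bf Local form.}
To include the faces of $X$, we use the smooth function
\[
G(\rho,\zeta;x):=\sum_iw_i\exp(-\zeta_i)+\sum_i\zeta_i\rho_i-f_r(b,\rho).
\]
Its stationary points in $(\rho,\zeta)$ correspond to the solutions of
\eqref{e.stat}, and there $G$ equals the objective in \eqref{e.leg}. At a
given state $x_0$, we can eliminate by stationarity the $\zeta_i$ of the
components present and the pairs $(\rho_i,\zeta_i)$ of the absent ones.
The Hessian in these variables is nonsingular, and what remains is the
objective. Therefore a nondegenerate phase continues to a smooth branch
$\pi_s$. In particular, $\pi$ is smooth near $w=0$, with
$\pi=\sum z_i+O(z^2)$, and analytic there if $f_r$ is.

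For an ordinary critical phase, we can eliminate all variables but one. We
then use the normal form theorem for the cusp (see \sca{Br\"ocker \&
Lander} \cite{BroL}). It states that a smooth family of functions of one
variable, whose member at $x_0$ has a maximum with vanishing second and
nonzero fourth derivative, locally takes the form
\[
r_0(x)+h_0(x)M-\tfrac12t_0(x)M^2-\tfrac14M^4
\]
after a smooth change of the variable depending on $x$, with
$t_0=h_0=0$ at $x_0$. The maximum of the objective near the critical phase
is the largest stationary value, which is \eqref{e.cusp}.

{\bf Positivity.}
For $w>0$, the Hessian of a nondegenerate branch with respect to $(b,\nu)$
is
\begin{equation}\label{e.hess}
-f_{bb}\,db^2+(d\nu-f_{\rho b}\,db)^Tf_{\rho\rho}^{-1}(d\nu-f_{\rho b}\,db).
\end{equation}
By \eqref{e.stat}, the ratios $\rho_i/w_i$ are locally bounded above and
below. Hence $f_{\rho\rho}$ is at most a constant times
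$\operatorname{diag}(1/w_i)$. It follows that near any phase with
$\rho\ne0$, critical or not, all nondegenerate branches satisfy
$L\pi_s\ge c$ with a common $c>0$. By continuity this extends to the
faces, so these branches are regular.

At an ordinary critical phase with independent $\nabla t_0,\nabla h_0$, we
approach $x_0$ through interior states with $h_0=0<t_0$. There the branch
is nondegenerate, and \eqref{e.landau} gives
\[
Lr_0+t_0^{-1}\nabla h_0\nabla h_0^T\ge c.
\]
So $Lr_0\ge c$ on the orthogonal complement of $\nabla h_0$, and this
persists in the limit. Thus the branch is classically critical at $x_0$.

{\bf The sets $K$ and $Z$.}
Let $X\setminus Z$ consist of the states at which all phases are
nondegenerate, except for at most one ordinary critical phase, and the
independence conditions of (C1) or (C2) hold. This set is open by the
local forms above. Here we use that the scaled gradients on the two sides
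of the cut differ by $2M\nabla h_0$. It contains all states with $w=0$.
Let $K$ be its relatively closed subset where a critical phase is present.
Then (C1) holds.

The critical density $\rho_c(x)$ is continuous on $K$. By the normal form,
it is isolated among the solutions of \eqref{e.stat}, locally uniformly on
$K$. Choose a closed ball around it that contains no other solution, with
radius continuous on $K$. Extend center and radius continuously to a
neighborhood $U$ of $K$. Let $\pi_c$ and $\pi_o$ be the suprema of the
objective inside and outside this ball. Near each $x_0\in K$, the function
$\pi_c$ is the branch \eqref{e.cusp}. The function $\pi_o$ is the maximum
of the branches of the other phases at $x_0$ if there are any, and stays
below $\pi_c$ by a positive amount otherwise. This proves (C2).

\section{An admissible scaling function}\label{s.linear}

We verify (A1)--(A3) for the restricted linear model of \sca{Schofield,
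Litster \& Ho} \cite{SchLH}. The formulas are known, and we include the
calculation for completeness. Put
\[
\alpha:=2-e,\qquad\gamma:=a-\beta,\qquad
B:=\frac{\gamma-2\beta}{\gamma(1-2\beta)}.
\]
Our assumptions on the exponents give $0<\alpha<\frac12$, $\gamma>1$,
$\alpha+2\beta+\gamma=2$, and $B>1>B(1-2\beta)>0$. For $p>0$ and
$|\theta|\le1$, define
\[
t=p(1-B\theta^2),\quad h=p^a\theta(1-\theta^2),\quad
M=p^\beta\theta,\quad W=p^{1-\alpha}(W_0+W_2\theta^2),
\]
where
\[
W_0:=\frac{\gamma(\gamma-1)}{2B\alpha(1-\alpha)},\qquad
W_2:=-\frac{\gamma(1-2\beta)}{2\alpha}.
\]
We have $dt\wedge dh=p^aH\,dp\wedge d\theta$ with
\[
H:=(1-B\theta^2)(1-3\theta^2)+2aB\theta^2(1-\theta^2).
\]
As a function of $\theta^2\in[0,1]$, $H$ is concave because
$a\ge\frac32$, and it has the end values $1$ and $2(B-1)$. Hence $H>0$. So
$t/h^{1/a}$ decreases strictly from $+\infty$ to $-\infty$ as $\theta$
runs from $0$ to $1$. Thus $(p,\theta)$ are smooth coordinates on the cut
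plane, and $\theta=\pm1$ are the two sides of the cut. Next,
\[
dW\wedge dt+dM\wedge dh=p^{e-1}\theta
\Big(-2B(1-\alpha)W_0-2W_2-\gamma+(2B\alpha W_2+\gamma-2\beta)\theta^2\Big)
dp\wedge d\theta=0.
\]
The form $W\,dt+M\,dh$ is therefore closed. By homogeneity, it is the
differential of
\[
\Phi:=(tW+ahM)/e.
\]
This function is even in $h$ and homogeneous of degree $e$. Its derivative
by $h$ jumps by $2p^\beta>0$ across the cut. Taking quotients of
Jacobians, we find
\[
\Phi_{hh}=\Big(\frac{\partial M}{\partial h}\Big)_t
=p^{-\gamma}\,\frac{1-B(1-2\beta)\theta^2}H>0,
\]
\[
\Phi_{tt}-\frac{\Phi_{th}^2}{\Phi_{hh}}
=\Big(\frac{\partial W}{\partial t}\Big)_M
=p^{-\alpha}\,\frac{\gamma(\gamma-1)}{2B\alpha}>0.
\]
This proves (A3). As shown in Section \ref{s.scaling}, it follows that
$\Phi>0$ away from the origin. Hence
\[
\Psi:=\Phi+\sum_kI_k\,\Phi^{1-e_k/e}
\]
is an admissible scaling function.

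\end{document}
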